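\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\pf}{\lfloor p\rfloor}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Xc}[1]{X^{\langle #1\rangle}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\unc}[1]{[\![#1]\!]}
\DeclareMathOperator{\Hom}{Hom}

\title{\textbf{A Fubini--Tonelli type theorem for rough integration}}
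\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}

\begin{abstract}\noindent
We study when the order of integration can be changed in
\[
\int\cdots\int Y_{t_1,\dots,t_n}\;dX_1(t_1)\cdots dX_n(t_n),
\]
where $X_i$ is a $p_i$-rough path controlling $Y$ in the variable $t_i$. For $n=2$, the theorems of Cass and Pei \cite{CP23} on rectangles, and of Cass, Crisan, Iannucci and Turner \cite{CCIT26} on triangles, require the second order remainder of $Y$ to be bounded by a product of controls. We replace this by the strictly weaker condition of finite Fr\'echet variation, and obtain a Fubini theorem for every $n$, on boxes and, for geometric rough paths, on simplices. On boxes the condition is also necessary: if $Y$ is continuous and one iterated integral exists for all integrators of the given regularity, then the condition holds and all $n!$ iterated integrals agree. We also determine exactly when mixed regularity can be dispensed with. For geometric rough paths and integrands that are only controlled in each variable, uniformly in the others, the iterated integrals agree whenever they exist if and only if
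\[
\sum_{i=1}^n\frac{p_i-1}{\lfloor p_i\rfloor}\le 1 .
\]
For two variables and one exponent $p$, this means $p\le 3/2$ or $p=2$.
\end{abstract}

\section*{Introduction}

In one time variable, the rough integral of Lyons \cite{Lyo98} and Gubinelli \cite{Gub04,Gub10} exists as soon as the variation exponents of the rough path and of the remainders of the integrand are complementary in the sense of Young \cite{You36}. In several variables it is less clear what should be asked of the integrand. In the Young regime there are two classical answers. Young \cite{You38} bounds the variation of the sections (see also \cite{OS14}), while Towghi \cite{Tow02a} bounds the variation of the rectangular increments (see also \cite{FR14}).

For $2\le p<3$, double rough integrals were constructed by Chouk and Gubinelli \cite{CG14} and by Gerasimovi\v{c}s and Hairer \cite{GH19}, who proved a Fubini theorem for smoothly approximable integrands. Cass and Pei \cite{CP23} treated rectangles for geometric rough paths of any regularity, without smooth approximation. Recently Cass, Crisan, Iannucci and Turner \cite{CCIT26} did the same for triangles. The last two papers are the closest to this one. Both assume uniform bounds on the first order remainders and a product bound
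\begin{equation}\label{product}
\big|\mathbf R^{(j,k)}_{s,t;u,v}\big|\le C\,\omega(s,t)^{1/q_j}\,\tilde\omega(u,v)^{1/\tilde q_k},
\qquad \frac1{q_j}+\frac{j+1}p>1,\quad \frac1{\tilde q_k}+\frac{k+1}{\tilde p}>1, \tag{P}
\end{equation}
on the second order remainders. Two questions remain: whether a mixed hypothesis is needed at all, and if so, what the right one is. We answer both, in any number of variables.

In Section 1 we define the Fr\'echet variation of a multiparameter controlled path. It measures the array of mixed remainders over a grid by its norm as a multilinear form, whereas mixed variation uses the absolute values of the entries. The idea goes back to Fr\'echet \cite{Fre15} and to Morse and Transue \cite{MT49}, who used it to describe bilinear forms on continuous functions; for variants see \cite{Ble01,Tow02b}. With this norm every one-parameter estimate tensorises, and in Section 2 we deduce a maximal inequality.

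Section 3 contains the Fubini theorem (Theorem \ref{fubini}) and its converse (Theorem \ref{tonelli}). The first needs no product bound, no uniformity assumption and no geometricity. The second resembles Tonelli's theorem: the existence of one iterated integral, for all integrators of the given regularity, forces all the others to exist and to agree with it.

In Section 4 we find the exact range of exponents in which no mixed hypothesis is needed (Theorem \ref{threshold}). Outside that range the iterated integrals can all exist and be different, and this happens for Brownian motion. In Section 5 we prove the Fubini theorem on $n$-dimensional simplices under finite Fr\'echet variation (Theorem \ref{simplex}). We prove necessity of the condition only for boxes, and we do not study continuity with respect to the controlling rough paths.

\section{Jointly controlled paths of finite Fr\'echet variation}

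Let $p>1$, $N=\pf-1$ and $V=\Real^d$. Let $X=(1,X^1,\dots,X^{\pf})$ be a $p$-rough path on $[0,T]$, that is, a multiplicative functional with $|X^j_{s,t}|\le\omega(s,t)^{j/p}$ for a control $\omega$. It is \emph{geometric} if it is a limit in $p$-variation of lifts of continuous paths of bounded variation. We assume this only where stated. Replacing $\omega(s,t)$ by the larger quantity $\omega(0,t)-\omega(0,s)+t-s$, we take $\omega$ to be additive and positive off the diagonal.

For $I=[s,t]$ we write $B_I=B_{s,t}$. A partition $D$ is regarded as a set of intervals, and $\|B\|_{q;I}=\sup_D(\sum_{J\in D}|B_J|^q)^{1/q}$, the supremum being over partitions of $I$. We omit $I$ when it is $[0,T]$. Constants $C$ may depend on the exponents, the dimensions and $\omega(0,T)$.

Put $F^j=V^{\otimes j}$ and $F=\bigoplus_{j=0}^NF^j$, and write $a^j$ for the components of $a\in F$. Let $L_{s,t}a$ be the truncation of $X_{s,t}\otimes a$ to $F$. Then $L$ is continuous, $L_{s,s}$ is the identity, and
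\begin{equation}\label{transport}
L_{s,u}L_{u,t}=L_{s,t},\qquad |(L_{s,t}a)^l|\le C\sum_{k\le l}\omega(s,t)^{(l-k)/p}|a^k| .
\end{equation}
For $r>p$ and a finite sequence $(a_m)$ in $F$, set
\[
|(a_m)|_r=\sum_{j=0}^N\Big(\sum_m|a_m^j|^{r/(j+1)}\Big)^{(j+1)/r}.
\]
H\"older's inequality with $\frac{l+1}r=\frac{l-k}r+\frac{k+1}r$ gives
\begin{equation}\label{holder}
|(L_{J_m}a_m)|_r\le C\,|(a_m)|_r\qquad\text{whenever}\quad\sum_m\omega(J_m)\le2\,\omega(0,T).
\end{equation}

\begin{definition}[Integrators]
An \emph{integrator over $X$} is a continuous map $W:\{0\le s\le t\le T\}\to F$ such that
\begin{equation}\label{chen}
W_{s,t}=W_{s,u}+L_{s,u}W_{u,t}\qquad(s\le u\le t)
\end{equation}
and $\|W\|_\sigma:=\sum_j\|W^j\|_{\sigma/(j+1)}<\infty$ for every $\sigma>p$. With these norms the integrators form a Fr\'echet space $\Wcal_X$.
\end{definition}

One should think of $W^j_{s,t}$ as $\int_s^tX^j_{s,u}\,dZ_u$ for a real path $Z$. Each letter $c\in\{1,\dots,d\}$ gives an integrator $\Xc c$, defined by $\langle w,\Xc c_{s,t}\rangle=\langle wc,X_{s,t}\rangle$ for words $w$ of length at most $N$. Integration against $X$ means integration against these $d$ integrators. Similarly, any $p$-rough path on $V\oplus\Real$ which extends $X$ gives an integrator through its extra letter. For $p<2$ we have $F=\Real$, and an integrator is just a continuous path of finite $\sigma$-variation for all $\sigma>p$.

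Let $E$ be a Banach space. As in \cite{LY14,CCIT26}, we combine an integrand and its Gubinelli derivatives into one map $A:[0,T]\to\Hom(F,E)$. For $a\in F$ define the functionals
\[
e_t(a):A\mapsto A_t(a),\qquad R_{s,t}(a)=e_t(a)-e_s(L_{s,t}a).
\]
The restriction of $a\mapsto R_{s,t}(a)A$ to $F^j$ is the usual remainder of the $j$-th Gubinelli derivative, and we denote it by $R^j_{s,t}A$. A \emph{finite functional} is a finite sum of functionals $e_t(a)$. A \emph{test functional} is an expression
\[
\lambda=e_0(a_0)+\sum_{m=1}^MR_{I_m}(a_m),\qquad\text{of size}\quad|\lambda|_r=|a_0|+|(a_m)_{m\ge1}|_r,
\]
where the intervals $I_m$ do not overlap.

Now let $X_1,\dots,X_n$ be rough paths, with data $p_i,\omega_i,F_i$ as above. An \emph{$n$-parameter path} is a map $Y:[0,T]^n\to\Hom(F_1\otimes\dots\otimes F_n,E)$. Tensor products of finite functionals act on it by multilinear extension of
\[
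\big(e_{t_1}(a_1)\otimes\dots\otimes e_{t_n}(a_n)\big)Y=Y_{t_1,\dots,t_n}(a_1\otimes\dots\otimes a_n).
\]

\begin{definition}[Fr\'echet variation]
For $\rr=(r_1,\dots,r_n)$ with $r_i>p_i$, set
\[
\|Y\|_\rr=\sup\big\{|(\lambda_1\otimes\dots\otimes\lambda_n)Y| : \lambda_i\text{ test functionals with }|\lambda_i|_{r_i}\le1\big\}.
\]
\end{definition}

\begin{condition}\label{cond}
$\|Y\|_\rr<\infty$ for some $\rr$ with $r_i>p_i$ for all $i$.
\end{condition}

The norm increases with each $r_i$. Since $e_t(a)=e_0(L_{0,t}a)+R_{0,t}(a)$, we have $\sup|Y|\le C\|Y\|_\rr$. For $n=1$ and $E=\Real$, duality of $\ell^q$ spaces gives
\begin{equation}\label{onevar}
\|A\|_r=\max\Big(|A_0|,\ \max_j\|R^jA\|_{q_j}\Big),\qquad\frac1{q_j}=1-\frac{j+1}r .
\end{equation}
So in one variable Condition \ref{cond} is the usual requirement that $A$ be controlled, with remainders complementary to $X$.

For $n=2$, the restrictions of $Y$ to $F_1^j\otimes F_2^k$ are the derivatives $Y^{(1;j,k)}$ of \cite{CP23}, whose symmetry condition is built into the notation. The second order remainder $\mathbf R^{(j,k)}_{s,t;u,v}$ is the restriction of $(R_{s,t}\otimes R_{u,v})Y$ to the same space.

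\begin{lemma}\label{compare}
Let $n=2$, and let $q_j,\tilde q_k\ge1$ satisfy $\frac1{q_j}+\frac{j+1}{p_1}>1$ and $\frac1{\tilde q_k}+\frac{k+1}{p_2}>1$. Suppose that the remainders of $Y_{\cdot,0}$ and $Y_{0,\cdot}$ have finite $q_j$- and $\tilde q_k$-variation respectively, and that for all $j,k$
\begin{equation}\label{mixed}
\sup_{D,D'}\sum_{J\in D'}\Big(\sum_{I\in D}|\mathbf R^{(j,k)}_{I;J}|^{q_j}\Big)^{\tilde q_k/q_j}<\infty .
\end{equation}
Then Condition \ref{cond} holds. In particular it holds under the hypotheses of \cite{CP23} and of \cite{CCIT26}.
\end{lemma}

\begin{proof}
Take $r_1>p_1$ and $r_2>p_2$ so small that the same inequalities hold with $r_i$ in place of $p_i$. Expand $(\lambda_1\otimes\lambda_2)Y$ and apply H\"older's inequality in each variable. The last assertion holds because \eqref{product} implies \eqref{mixed}.
\end{proof}

We shall also need to check Condition \ref{cond} by counting intervals. Call $\lambda$ \emph{elementary} in either of two cases. In the first, $\lambda=e_0(a)$ with $|a|\le1$, and we put $w_r(\lambda)=1$. In the second, $\lambda=\sum_{m=1}^MR_{I_m}(a_m)$ is a test functional with all $a_m$ in the unit ball of a single $F^j$, and we put $w_r(\lambda)=M^{(j+1)/r}$.

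\begin{lemma}\label{counting}
Let $p_i<r_i'<r_i$ for all $i$.
\begin{enumerate}
\item[(i)] If $|(\bigotimes_i\lambda_i)Y|\le\prod_iw_{r_i}(\lambda_i)$ for all elementary $\lambda_i$, then $\|Y\|_{\rr'}\le C$.
\item[(ii)] A sequence which is bounded in $\|\cdot\|_\rr$ and tends to $0$ uniformly tends to $0$ in $\|\cdot\|_{\rr'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|\lambda|_{r'}\le1$. For $y=0,1,\dots$, at most $2^{(y+1)r'/(j+1)}$ of the $a^j_m$ have norm in $(2^{-y-1},2^{-y}]$. Hence $\lambda=e_0(a_0)+\sum_{j,y}2^{-y}\lambda_{j,y}$, with $\lambda_{j,y}$ elementary and $w_r(\lambda_{j,y})\le2^{(y+1)r'/r}$. The series $\sum_y2^{-y}2^{(y+1)r'/r}$ converges, which proves (i). For (ii), cut the sum at $y=y_0$ in each variable. The tails have $|\cdot|_r$-size tending to $0$ as $y_0\to\infty$, uniformly in $\lambda$. The product of the remaining parts, applied to $Y$, is at most $C(y_0)\sup|Y|$.
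\end{proof}

\section{A maximal inequality in $n$ parameters}

The following observation takes the place of the two-parameter point removal arguments of \cite{Tow02a,CP23}.

\begin{lemma}\label{tensor}
For each $i$, let $\mu_i$ be a finite functional and $\Lambda_i$ a set of finite functionals such that $|\mu_iA|\le\sup_{\lambda\in\Lambda_i}|\lambda A|$ for all $A:[0,T]\to\Hom(F_i,\Real)$. Then every $n$-parameter path satisfies
\[
|(\mu_1\otimes\dots\otimes\mu_n)Y|\le\sup_{\lambda_i\in\Lambda_i}|(\lambda_1\otimes\dots\otimes\lambda_n)Y| .
\]
\end{lemma}

\begin{proof}
Apply $\mu_2\otimes\dots\otimes\mu_n$ and a unit vector of $E^*$ to $Y$. The result is a scalar path in the first variable, so the hypothesis lets us replace $\mu_1$ by a supremum over $\Lambda_1$. Repeat in the other variables.
\end{proof}

Let $|\mu|^*_r=\sup\{|\mu A|:A\text{ scalar},\ \|A\|_r\le1\}$, and let $\Mcal_r$ be the completion of the finite functionals in this norm. Lemma \ref{tensor} gives
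\begin{equation}\label{cross}
|(\mu_1\otimes\dots\otimes\mu_n)Y|\le\|Y\|_\rr\prod_i|\mu_i|^*_{r_i}.
\end{equation}
Thus, when $\|Y\|_\rr<\infty$, the left side extends continuously to $\mu_i\in\Mcal_{r_i}$.

Taking all factors but $\mu_i$ to be evaluations defines a path $\mu_iY$ in the other $n-1$ variables. Taking them to be test functionals shows that its norm is at most $|\mu_i|^*_{r_i}\|Y\|_\rr$. Finally, \emph{applying $\mu_1,\dots,\mu_n$ one at a time, in any order, gives $(\mu_1\otimes\dots\otimes\mu_n)Y$}. This is clear for finite functionals, and these bounds extend it to all $\mu_i\in\Mcal_{r_i}$.

For an integrator $W$ and a partition $D$ of an interval, the Riemann sum is the finite functional
\[
S_D=\sum_{[s,t]\in D}e_s(W_{s,t}).
\]

\begin{lemma}\label{dual}
Let $W\in\Wcal_X$ and $r>p$. As the mesh of a partition $D$ of $I=[s,t]$ tends to zero, $S_D$ converges in $\Mcal_r$ to a limit $J_I$, which is additive in $I$. Put $\varepsilon_I=J_I-e_s(W_I)$. If $p\le\sigma<r$, then for scalar $A$ and non-overlapping intervals $I_m$,
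\begin{equation}\label{errors}
\sum_m|\varepsilon_{I_m}A|\le C\|W\|_\sigma\|A\|_r,\qquad|J_I|^*_r\le C\|W\|_\sigma .
\end{equation}
\end{lemma}

\begin{proof}
For a family $D$ of non-overlapping intervals put
\[
\eta(D)=\sum_j\Big(\sum_{I'\in D}\|W^j\|_{\sigma/(j+1);I'}^{r/(j+1)}\Big)^{(j+1)/r}\le\|W\|_\sigma .
\]
Let $D_{I'}$ be any partition of $I'=[s',t']\in D$. Apply Lemma \ref{young} on each $I'$, with the exponents $q_j$ of \eqref{onevar}. By H\"older's inequality and the superadditivity of $\|R^jA\|_{q_j;I'}^{q_j}$,
\begin{equation}\label{cauchy}
\sum_{I'\in D}\big|\big(S_{D_{I'}}-e_{s'}(W_{I'})\big)A\big|\le C\eta(D)\|A\|_r .
\end{equation}
Suppose that $p<\sigma'<\sigma$. Then
\[
\|W^j\|_{\sigma/(j+1);I'}\le\sup_{J\subset I'}|W_J|^{1-\sigma'/\sigma}\,\|W\|_{\sigma'}^{\sigma'/\sigma},
\]
which tends to $0$ uniformly as $|I'|\to0$. Since $r>\sigma$, it follows that $\eta(D)\to0$ with the mesh. Comparing two partitions with their common refinement, we see from \eqref{cauchy} that $S_D$ is Cauchy. Additivity is clear, and \eqref{errors} follows by passing to the limit in \eqref{cauchy}.
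\end{proof}

We write $J_IA=\int_IA\,dW$. Given integrators $W_i\in\Wcal_{X_i}$ and a box $Q=I_1\times\dots\times I_n$ with $I_i=[s_i,t_i]$, put
\[
G_i=e_{s_i}\big((W_i)_{I_i}\big),\qquad\Omega^Y(Q)=(G_1\otimes\dots\otimes G_n)Y .
\]
The sum of these local approximations over a grid is
\[
\sum_{D_1\times\dots\times D_n}\Omega^Y=(S_{D_1}\otimes\dots\otimes S_{D_n})Y .
\]

\begin{theorem}[Maximal inequality]\label{maximal}
Let $\sigma_i\ge p_i$ and $q_{i,j}\ge1$ satisfy $\|W_i\|_{\sigma_i}<\infty$ and $\frac1{q_{i,j}}+\frac{j+1}{\sigma_i}>1$. Let $\Lambda_i$ be the set of test functionals $\sum_mR_{J_m}(a_m)$ such that $J_m\subset I_i$, all $a_m$ lie in a single $F_i^j$, and
\[
\|(a_m)\|_{\ell^{q'_{i,j}}}\le\|W_i^j\|_{\sigma_i/(j+1);I_i},
\]
where $q'$ denotes the conjugate exponent. Then for every $Y$ and every grid on $Q$,
\[
\Big|\sum_{D_1\times\dots\times D_n}\Omega^Y-\Omega^Y(Q)\Big|\le C\sum_{\emptyset\ne U\subset\{1,\dots,n\}}\ \sup_{\lambda_i\in\Lambda_i}\Big|\Big(\bigotimes_{i\in U}\lambda_i\otimes\bigotimes_{i\notin U}G_i\Big)Y\Big| .
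\]
\end{theorem}

\begin{proof}
Lemma \ref{young} and duality give $|(S_{D_i}-G_i)A|\le C\sup_{\lambda\in\Lambda_i}|\lambda A|$ for scalar $A$. Expand $\bigotimes_i\big(G_i+(S_{D_i}-G_i)\big)$ and apply Lemma \ref{tensor} to each term.
\end{proof}

For $n=2$ and $\sigma_i=p_i$, H\"older's inequality bounds the three terms on the right, up to constants, by the three terms of the maximal inequality in \cite{CP23}.

\section{A Fubini type theorem and its converse}

The \emph{joint integral} of $Y$ over $Q$ is the limit of $\sum_{D_1\times\dots\times D_n}\Omega^Y$ as all the meshes tend to zero. An \emph{iterated integral} is obtained by letting the meshes tend to zero one after another, in a prescribed order. We say that it exists if each successive limit exists for all values of the variables not yet integrated.

\begin{theorem}[Rough Fubini theorem on boxes]\label{fubini}
Suppose that $Y$ satisfies Condition \ref{cond}. Then for all $W_i\in\Wcal_{X_i}$ and every box $Q$, the joint integral and the $n!$ iterated integrals exist and are equal. Each partial integral satisfies Condition \ref{cond} in the remaining variables, with the same exponents. If $p_i\le\sigma_i<r_i$, the common value satisfies
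\[
\Big|\int_QY\,d(W_1,\dots,W_n)\Big|\le C\|Y\|_\rr\prod_i\|W_i\|_{\sigma_i},
\]
and it may replace the discrete sum in Theorem \ref{maximal}.
\end{theorem}

\begin{proof}
By Lemma \ref{dual}, $S_{D_i}\to J_{I_i}$ in $\Mcal_{r_i}$. By \eqref{cross}, the joint integral exists and equals $(J_{I_1}\otimes\dots\otimes J_{I_n})Y$. An iterated integral applies the $J_{I_i}$ one at a time, so it has the same value by the discussion after \eqref{cross}. That discussion also gives the claim about partial integrals. The bound follows from \eqref{cross} and \eqref{errors}.
\end{proof}

By Lemma \ref{compare}, the existence and Fubini theorems of \cite{CP23} therefore hold with finite mixed variation in place of \eqref{product}, and without the uniformity assumption. We next show that Condition \ref{cond} cannot be weakened.

\begin{theorem}[Tonelli type theorem]\label{tonelli}
For a continuous $n$-parameter path $Y$, the following are equivalent.
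\begin{enumerate}
\item[(a)] Condition \ref{cond} holds.
\item[(b)] For all $W_i\in\Wcal_{X_i}$ and every box, the joint integral and all the iterated integrals exist and are equal.
\item[(c)] For all $W_i\in\Wcal_{X_i}$, the joint integral over $[0,T]^n$ exists.
\item[(d)] There is an order of integration in which, for all $W_i\in\Wcal_{X_i}$, the iterated integral over $[0,T]^n$ exists.
\end{enumerate}
\end{theorem}

The proof rests on realising test functionals by integrators of comparable size.

\begin{lemma}\label{realise}
Let $r>p$, let $\lambda$ be a test functional and let $0<\delta<1$. For $h\in(0,1)$, let $\lambda_h$ be obtained from $\lambda$ by replacing each time $t$, including the initial time $0$, by $\phi_h(t)=(1-\delta)t+\delta Th$. There is a bounded measurable $f:[0,T]\to F$ such that
\[
\int_0^TA_x(f_x)\,dx=\int_0^1\lambda_hA\,dh\qquad\text{for all continuous }A.
\]
Moreover $W_{u,v}=\int_u^vL_{u,x}f_x\,dx$ is an integrator, and $\|W\|_r\le C|\lambda|_r$ with $C$ independent of $\lambda$ and $\delta$.
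\end{lemma}

\begin{proof}
Write $\lambda_h=\sum_\nu e_{\phi_h(\tau_\nu)}(b_\nu(h))$, a finite sum with $b_\nu$ bounded and continuous. Substituting $x=\phi_h(\tau_\nu)$ in each term defines $f$. The map $W$ satisfies \eqref{chen} and $|W_{u,v}|\le\mathrm{const}\cdot(v-u)$, so it is an integrator. The same substitution gives $W=\int_0^1W^{(h)}dh$, where
\[
W^{(h)}_{u,v}=\mathbf 1_{\phi_h(0)\in(u,v]}\,L_{u,\phi_h(0)}a_0+\sum_m\big(\mathbf 1_{t_m\in(u,v]}-\mathbf 1_{s_m\in(u,v]}\big)L_{u,t_m}a_m
\]
and $[s_m,t_m]=\phi_h(I_m)$. By Minkowski's inequality it suffices to bound $\|W^{(h)}\|_r$.

Fix a partition. The first term is nonzero on at most one of its intervals. On an interval $[u,v]$, the sum has at most two nonzero terms: one with $s_m\le u<t_m\le v$, and one with $u<s_m\le v<t_m$. As $[u,v]$ runs through the partition, each $m$ occurs at most once in each role. In both roles $\omega(u,t_m)\le\omega(u,v)+\omega(s_m,t_m)$. So \eqref{holder} applies to each role, and $\|W^{(h)}\|_r\le C|\lambda|_r$.
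\end{proof}

\begin{proof}[Proof of Theorem \ref{tonelli}]
Theorem \ref{fubini} shows that (a) implies (b), and (b) implies (c) and (d). Assume (c) or (d), and call the integral $\Ical(W_1,\dots,W_n)$.

Fix a sequence of partitions with mesh tending to zero. Riemann sums are linear and continuous in each $W_i$. By the Banach--Steinhaus theorem, a pointwise limit of a sequence of continuous linear maps on a Fr\'echet space is continuous \cite[Theorem 2.8]{Rud91}. Applying this once in case (c), or at each stage in case (d), shows that $\Ical$ is separately continuous. A separately continuous multilinear map on a product of Fr\'echet spaces is continuous (\cite[Theorem 2.17]{Rud91} and induction). Hence there are $r_i>p_i$ and $C_Y$ with
\[
|\Ical(W_1,\dots,W_n)|\le C_Y\prod_i\|W_i\|_{r_i}.
\]

Given test functionals $\lambda_i$ and $\delta\in(0,1)$, take $f_i$ and $W_i$ from Lemma \ref{realise}. As $Y$ is uniformly continuous, the Riemann sums converge, jointly and in any order, to a Lebesgue integral:
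\begin{align*}
\Ical(W_1,\dots,W_n)&=\int_{[0,T]^n}Y_x\big(f_1(x_1)\otimes\dots\otimes f_n(x_n)\big)\,dx\\
&=\int_{[0,1]^n}(\lambda_{1,h_1}\otimes\dots\otimes\lambda_{n,h_n})Y\,dh .
\end{align*}
Letting $\delta\to0$ gives $|(\bigotimes_i\lambda_i)Y|\le C\,C_Y\prod_i|\lambda_i|_{r_i}$, which is (a).
\end{proof}

\begin{remark}
The proofs so far use only the listed properties of $L$, and not its formula. They therefore apply to branched rough paths \cite{Gub10}, with $F$ spanned by the forests with at most $N$ vertices. When all $p_i<2$, the paths $X_i$ play no role, and Theorem \ref{tonelli} is a statement about ordinary Young integrals of a continuous function $Y$.
\end{remark}

\section{Paths with no mixed regularity}

We now ask what survives if nothing is assumed about mixed remainders.

\begin{definition}
An $n$-parameter path $Y$ is \emph{uniformly controlled} if it is bounded and, for all $i$ and $j$, the $p_i/(\lfloor p_i\rfloor-j)$-variation of its remainder $R^j$ in the variable $t_i$ is bounded uniformly in the other variables.
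\end{definition}

This class contains the jointly controlled paths of \cite{CP23} whose first order remainder bounds are uniform. Put
\[
\beta_i=\frac{\lfloor p_i\rfloor}{p_i},\qquad\kappa_i=\frac{p_i-1}{\lfloor p_i\rfloor}=\frac{1-1/p_i}{\beta_i},\qquad\kappa=\sum_{i=1}^n\kappa_i .
\]
In this section constants may depend on $Y$.

\begin{theorem}[The range in which no mixed hypothesis is needed]\label{threshold}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] If $\kappa<1$, every uniformly controlled path satisfies Condition \ref{cond}.
\item[(ii)] If $\kappa=1$, the $X_i$ are geometric and $Y$ is uniformly controlled, then all those iterated integrals of $Y$ against $\Xc{c_1}_1,\dots,\Xc{c_n}_n$ over a given box which exist are equal.
\item[(iii)] If $\kappa>1$, there are geometric $p_i$-rough paths on $[0,1]$ and a continuous, uniformly controlled $Y$ for which all $n!$ iterated integrals over $[0,1]^n$ exist. Those in which $t_1$ is integrated last equal $1$, and the others equal $0$. The controls can be taken to be multiples of $t-s$, for both $X_i$ and $Y$. For $n=2$ both inner integrals are smooth.
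\end{enumerate}
\end{theorem}

For $n=2$ and $p_1,p_2<2$, the existence of the integral in case (i) is contained in Young's theorem \cite{You38,OS14}, and our proof of (i) uses his interpolation.

\begin{proof}
(i) This part holds also for $n=1$. Choose $\theta_i>\kappa_i$ with $\sum_i\theta_i=1$. Let $\lambda_1,\dots,\lambda_n$ be elementary. Let $U$ be the set of $i$ for which $\lambda_i$ is of the second kind, with $M_i$ intervals and level $j_i$. Put $b_i=(\lfloor p_i\rfloor-j_i)/p_i$. Boundedness of $Y$, and H\"older's inequality in one variable $i\in U$, give respectively
\[
\Big|\Big(\bigotimes_l\lambda_l\Big)Y\Big|\le C\prod_{l\in U}M_l,\qquad\Big|\Big(\bigotimes_l\lambda_l\Big)Y\Big|\le CM_i^{-b_i}\prod_{l\in U}M_l .
\]
A weighted geometric mean of these bounds is $C\prod_{i\in U}M_i^{1-\theta_ib_i}$. Since $p_i-1<\lfloor p_i\rfloor$,
\[
\theta_i>\kappa_i\ge\frac{p_i-1-j_i}{\lfloor p_i\rfloor-j_i},\qquad\text{and so}\qquad1-\theta_ib_i<\frac{j_i+1}{p_i}.
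\]
Lemma \ref{counting}(i) therefore applies, with $r_i$ close to $p_i$.

(ii) Divide the $i$-th side of the box into $M=\lceil2^{k/\beta_i}\rceil$ intervals of equal $\omega_i$-length, and let $S_i^k$ be the corresponding Riemann sum. We need two estimates. The first is
\begin{equation}\label{mass}
|S_i^kA|\le o(1)\,2^{k\kappa_i}\sup|A|\qquad(k\to\infty).
\end{equation}
Indeed, the sum of $|X_i^{j+1}|$ over the intervals is $O(M^{1-(j+1)/p_i})$, which is enough for $j\ge1$. For $j=0$, write $X_i^1$ as a path of bounded variation plus a path of $p_i$-variation at most $\delta$. The sum is then at most $C_\delta+\delta M^{1-1/p_i}$, and $\delta>0$ is arbitrary.

For the second, compare $S_i^k$ and $S_i^{k+1}$ with their common refinement. By Lemma \ref{young} and H\"older's inequality, every section $A$ of $Y$ in the variable $t_i$ satisfies
\begin{equation}\label{step}
|(S_i^{k+1}-S_i^k)A|\le CM^{1-(\lfloor p_i\rfloor+1)/p_i}\le C2^{k(\kappa_i-1)} .
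\end{equation}

Consider an iterated integral which exists, say with $t_n$ integrated last, and put $Z^k=(S_1^k\otimes\dots\otimes S_{n-1}^k)Y$. Changing one factor at a time and using \eqref{mass} and \eqref{step}, we get
\[
\sup_{t_n}|Z^{k+1}_{t_n}-Z^k_{t_n}|\le C2^{k(\kappa_1+\dots+\kappa_{n-1}-1)}=C2^{-k\kappa_n}.
\]
As $\kappa_n>0$, part (i) and Theorem \ref{fubini} apply in the first $n-1$ variables. So the inner $(n-1)$-fold integral is $Z=\lim_kZ^k$, whatever its order, and $\sup|Z-Z^k|\le C2^{-k\kappa_n}$. By \eqref{mass}, $S_n^k(Z-Z^k)\to0$. The iterated integral therefore equals $\lim_k(S_1^k\otimes\dots\otimes S_n^k)Y$, which does not depend on the order.

(iii) We imitate the classical double series with entries $1$ and $-1$ on adjacent diagonals. Choose $\alpha_i\in(1/p_i,1)$ so that the numbers $\bar\kappa_i=(1-\alpha_i)/\beta_i$ have sum greater than $1$. Let
\[
x_i(t)=\frac1\pi\sum_{m\ge0}2^{-m\alpha_i}\sin(2\pi2^mt),\qquad(X_i^j)_{s,t}=\frac{(x_i(t)-x_i(s))^j}{j!}.
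\]
The series converges in the $1/p_i$-H\"older norm, so $X_i$ is geometric. For $k\ge0$ put
\[
B_{i,k}(t)=2^{-m(1-\alpha_i)}\cos(2\pi2^mt),\qquad m=\lfloor k/\beta_i\rfloor .
\]
By orthogonality and direct estimation,
\begin{equation}\label{blocks}
\int_0^1B_{i,k}\,dx_i=1,\qquad\|B_{i,k}\|_{C^\gamma}\le C2^{k(\gamma/\beta_i-\bar\kappa_i)}\quad(0\le\gamma\le1).
\end{equation}
Define $Y$ to have all Gubinelli derivatives zero, and
\[
Y_{t_1,\dots,t_n}=\sum_{k\ge0}\big(B_{1,k}(t_1)-B_{1,k+1}(t_1)\big)\prod_{i\ge2}B_{i,k}(t_i).
\]
The $k$-th term has $\beta_i$-H\"older norm in $t_i$ at most $C2^{k(1-\sum_l\bar\kappa_l)}$, uniformly in the other variables. So $Y$ is continuous and uniformly controlled. Its Riemann sums are ordinary Riemann--Stieltjes sums.

Suppose that $t_i$ is integrated while some other variable $t_l$ remains. By \eqref{blocks}, the $k$-th term of the current series has $C^\gamma$ norm in $t_i$ at most $C2^{k(\gamma/\beta_i-\bar\kappa_i-\bar\kappa_l)}$. This is summable for $\gamma$ slightly larger than $1-\alpha_i$. Since $x_i$ is $\alpha_i$-H\"older, Young's theorem \cite{You36} shows that the integral exists and can be taken term by term.

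Consequently, if $t_1$ is not integrated last, its integration produces $0$. If it is integrated last, the final integrand is $\sum_k(B_{1,k}-B_{1,k+1})=B_{1,0}$, whose integral is $1$.
\end{proof}

Part (iii) also shows that Theorem \ref{tonelli}(d) must be assumed for all integrators, and not just for one tuple of them.

In the next two examples, $\varphi_{k,l}$ for $1\le l\le2^k$ are the tent functions of height $1$ on the dyadic intervals of length $2^{-k}$, and all Gubinelli derivatives are zero.

\begin{example}[Brownian motion]
Let $x$ be a real Brownian motion, lifted as above, and let $2<p<3$. For fixed $k$, the variables $g_{k,l}=\int\varphi_{k,l}\,dx$ are independent $N(0,2^{-k}/3)$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely $\inf_k2^{-k/2}\sum_l|g_{k,l}|>0$. Hence
\[
B_k=\Big(\sum_l|g_{k,l}|\Big)^{-1}\sum_l\operatorname{sgn}(g_{k,l})\,\varphi_{k,l}
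\]
satisfies $\int B_k\,dx=1$ and $\|B_k\|_{C^\gamma}\le C2^{k(\gamma-1/2)}$, with a random constant. The series $Y_{s,u}=\sum_k(B_k-B_{k+1})(s)B_k(u)$ converges in $C^\gamma$ for every $\gamma<1$. So $Y$ is uniformly controlled, and as before its two iterated integrals against $x$ are $0$ and $1$.
\end{example}

\begin{example}[Condition \ref{cond} is strictly weaker than finite mixed variation]
Let $n=2$, $p_1=p_2=p$ and $\kappa>1$. Then we can choose $\gamma\ne1$ with
\[
\max\big(\pf/p,\ 3/2-2/p\big)<\gamma<2-2/p .
\]
With $H_k$ a Hadamard matrix of order $2^k$, set
\[
Y_{s,u}=\sum_k2^{-k\gamma}\sum_{l,l'}H_k(l,l')\,\varphi_{k,l}(s)\varphi_{k,l'}(u).
\]
This is $\min(\gamma,1)$-H\"older, hence uniformly controlled.

For non-overlapping $[s_m,t_m]$, the matrix $(\varphi_{k,l}(t_m)-\varphi_{k,l}(s_m))_{l,m}$ has absolute row and column sums at most $2$. So $\|(\lambda\varphi_{k,l})_l\|_{\ell^r}\le2|\lambda|_r$ for every test functional. The norm of $H_k$ as a bilinear form on $\ell^r$ is at most $2^{k\max(1-1/r,\,3/2-2/r)}$, by interpolation for $r\le2$ and by H\"older's inequality for $r\ge2$. Since $\pf/p>1-1/p$, Condition \ref{cond} holds for $r$ close to $p$.

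On the other hand, each coefficient $2^{-k\gamma}H_k(l,l')$ is a combination, with weights $\pm1/4$, of the rectangular increments of $Y$ over the four quarters of a dyadic square. The mixed $(q_0,\tilde q_0)$-variation of $Y$ is therefore at least a constant times $2^{k(1/q_0+1/\tilde q_0-\gamma)}$ for every $k$. So \eqref{mixed}, and with it \eqref{product}, fails for every admissible choice of exponents.
\end{example}

\section{Integration over simplices}

In this section all variables are controlled by the same geometric rough path $X$. We use its extension to all tensor levels \cite{Lyo98}. This extension is multiplicative, satisfies $|X^k_{s,t}|\le C_k\omega(s,t)^{k/p}$, depends continuously on $X$, and is a character of the shuffle product $\sh$. We identify $F^*$ with the span of the words of length at most $N$, and write $\pi$ for the projection onto it.

For a linear combination $h$ of words, define $[h]_{s,t}\in F^*$ by $[h]_{s,t}(a)=\langle h,X_{s,t}\otimes a\rangle$. If $h=\pi h$, then $[h]_{s,t}=h\circ L_{s,t}$. For $h$ of bounded degree,
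\begin{equation}\label{truncate}
\big|[h-\pi h]_{s,t}(a)\big|\le C|h||a|\,\omega(s,t)^{(N+1-j)/p}\qquad(a\in F^j).
\end{equation}
Fix a letter $c$, and define $\Phi_c:F^*\otimes F^*\to F^*$ by $\Phi_c(h\otimes g)=\pi(h\sh(gc))$. The transpose of left multiplication by $X_{s,t}$ is a shuffle homomorphism. If it sends $g$ to $g'$, then it sends $gc$ to $\langle gc,X_{s,t}\rangle1+g'c$. Hence, for $h$ and $g$ of any degree,
\begin{equation}\label{leibniz}
[h\sh(gc)]_{s,t}=\langle gc,X_{s,t}\rangle\,[h]_{s,t}+\Phi_c\big([h]_{s,t}\otimes[g]_{s,t}\big).
\end{equation}

For a two-parameter path $Y$ satisfying Condition \ref{cond}, define
\[
(K_cY)_t=\int_0^tY_{t,u}\,d\Xc c_u+\Phi_cY_{t,t}.
\]
The second term has no component of degree zero. It supplies the Gubinelli derivatives which Leibniz's rule assigns to the moving endpoint.

We must show that $K_cY$ is controlled. This is not immediate, since \eqref{cross} bounds tensor products of functionals, whereas $K_c$ involves diagonal and triangular sums. We treat the former by random signs, and the latter by the binary decomposition familiar from the Rademacher--Menshov and Christ--Kiselev \cite{CK01} arguments. For a finite family in $\Mcal_r$ put
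\[
\unc{\mu_m}=\sup_{|\theta_m|\le1}\Big|\sum_m\theta_m\mu_m\Big|^*_r .
\]
This quantity does not increase if the terms are multiplied by numbers in $[-1,1]$, discarded, or added in disjoint groups. Let $J$ and $\varepsilon$ refer to the integrator $\Xc c$. For non-overlapping $I_m$, the definitions and \eqref{errors} give
\begin{equation}\label{unc}
\unc{R_{I_m}(a_m)}\le|(a_m)|_r,\qquad\unc{\varepsilon_{I_m}}\le C .
\end{equation}

\begin{lemma}\label{diagonal}
Let $\|Y\|_{(r,r)}\le1$, let $\mu_0,\dots,\mu_{M-1}\in\Mcal_r$ satisfy $\unc{\mu_m}\le1$, and let $\tau_0\le\dots\le\tau_{M-1}$ lie in $[0,T]$. Then
\begin{enumerate}
\item[(i)] $|\sum_m(\mu_m\otimes\nu_m)Y|\le\unc{\nu_m}$ for any $\nu_m\in\Mcal_r$;
\item[(ii)] $|\sum_m(\mu_m\otimes e_{\tau_m}(b_m))Y|\le CM^{(k+1)/r}$ if $b_m\in F^k$ and $|b_m|\le1$;
\item[(iii)] $|\sum_m(\mu_m\otimes J_{0,\tau_m})Y|\le C(1+\log M)$.
\end{enumerate}
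The same bounds hold with the two variables interchanged.
\end{lemma}

\begin{proof}
(i) With independent random signs $\xi_m$,
\[
\sum_m\mu_m\otimes\nu_m=\mathbb E\Big[\Big(\sum_m\xi_m\mu_m\Big)\otimes\Big(\sum_m\xi_m\nu_m\Big)\Big].
\]
Now apply \eqref{cross}.

(ii) A \emph{block of order $y$} is a set $B=\{m:x\le m<\min(x+2^y,M)\}$, where $x=x_B<M$ is an odd multiple of $2^y$. Put $I_B=[\tau_{x-2^y},\tau_x]$ and $I'_B=[\tau_x,\tau_{\max B}]$. There are at most $M2^{-y}$ blocks of order $y$. They are disjoint, their intervals $I_B$ do not overlap, and neither do their intervals $I_B'$.

The blocks containing $m$ correspond to the nonzero binary digits of $m$, and their intervals $I_B$ partition $[\tau_0,\tau_m]$. By telescoping,
\[
e_{\tau_m}(b_m)=e_{\tau_0}(L_{\tau_0,\tau_m}b_m)+\sum_{B\ni m}R_{I_B}(L_{\tau_{x_B},\tau_m}b_m).
\]
Expand the arguments in a basis of $F$ made of homogeneous vectors. By \eqref{cross}, the first term contributes at most $C$. By \eqref{transport}, the contribution of the blocks of order $y$ is a bounded number of expressions
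\[
C\sum_B\Big(\Big(\sum_{m\in B}\theta_m\mu_m\Big)\otimes R_{I_B}\big(\omega(I'_B)^{(l-k)/p}v\big)\Big)Y,
\]
where $|\theta_m|\le1$ and $v$ is a basis vector of $F^l$ with $l\ge k$. By (i), \eqref{unc} and H\"older's inequality, each is at most
\[
C\big\|\big(\omega(I_B')^{(l-k)/p}\big)_B\big\|_{\ell^{r/(l+1)}}\le C(M2^{-y})^{(k+1)/r}.
\]
Summing over $y$ proves (ii).

(iii) We have $J_{0,\tau_m}=J_{0,\tau_0}+\sum_{B\ni m}J_{I_B}$, and the first term contributes at most $C$. There are at most $1+\log_2M$ orders. So it suffices to bound $\sum_B(\mu_B\otimes J_{I_B})Y$ by a constant, where $B$ runs through the blocks of one order and $\mu_B=\sum_{m\in B}\mu_m$.

Write $J_{I_B}=\varepsilon_{I_B}+\sum_ke_{\min I_B}\big((\Xc c_{I_B})^k\big)$. The terms $\varepsilon_{I_B}$ contribute at most $C$, by (i) and \eqref{unc}. For $z=0,1,\dots$, at most $2^{z+1}$ blocks have $\omega(I_B)/\omega(0,T)\in(2^{-z-1},2^{-z}]$, and for these $|(\Xc c_{I_B})^k|\le C2^{-z(k+1)/p}$. By (ii) they contribute at most $C\sum_k2^{-z(k+1)(1/p-1/r)}$. This is summable in $z$ because $r>p$.
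\end{proof}

\begin{proposition}\label{trace}
If $p<r'<r\le\pf+1$, then $\|K_cY\|_{r'}\le C\|Y\|_{(r,r)}$. The same bound holds when $Y$ has further variables, whose exponents are left unchanged.
\end{proposition}

\begin{proof}
Test functionals in further variables commute with $K_c$, so we may assume that there are none. Let $\|Y\|_{(r,r)}\le1$. Clearly $|(K_cY)_0|\le C$.

Fix $I=[s,t]$, and regard $e_t$ and $R_I$ as $F^*$-valued functionals. Using $e_s\circ L_I=e_t-R_I$ and $J_I=\varepsilon_I+e_s(\Xc c_I)$, we find
\begin{align}
(K_cY)_t-(K_cY)_s\circ L_I={}&\big(R_I\otimes J_{0,t}+e_t\otimes\varepsilon_I-R_I\otimes\varepsilon_I\big)Y\notag\\
&+\Phi_c\big(R_I\otimes e_t+e_t\otimes R_I-R_I\otimes R_I\big)Y+\Psi_I .\label{expansion}
\end{align}
Here $\Psi_I$ is linear in $Y_{s,s}$. For $Y_{s,s}=h\otimes g$ it is
\begin{align*}
\Psi_I&=\langle gc,X_I\rangle[h]_I+\Phi_c([h]_I\otimes[g]_I)-\Phi_c(h\otimes g)\circ L_I\\
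&=\big[h\sh(gc)-\pi(h\sh(gc))\big]_I,
\end{align*}
by \eqref{leibniz}.

Take $M$ non-overlapping intervals $I_m$, in increasing order, and $a_m$ in the unit ball of $F^j$. Evaluate \eqref{expansion} for $I=I_m$ at $a_m$, and sum over $m$. We bound the terms using Lemma \ref{diagonal} and \eqref{unc}.

The three terms in the first line contribute at most $CM^{(j+1)/r}(1+\log M)$, by parts (iii), (ii) and (i) of the lemma respectively.

The transpose of $\Phi_c$ maps $a_m$ to a combination, with bounded coefficients, of basis tensors in spaces $F^l\otimes F^k$ with $l+k+1=j$. By parts (ii) and (i), the three terms containing $\Phi_c$ contribute at most $CM^{(l+1)/r}M^{(k+1)/r}=CM^{(j+1)/r}$.

Finally, by \eqref{truncate} and H\"older's inequality, the terms $\Psi_{I_m}$ contribute at most $CM^{1-(N+1-j)/p}$. This is at most $CM^{(j+1)/r}$ because $p<r\le N+2$.

The total is at most $CM^{(j+1)/r''}$ for any fixed $r''\in(r',r)$, and Lemma \ref{counting}(i) completes the proof.
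\end{proof}

Fix letters $c_1,\dots,c_n$, and let $\Delta=\{0\le t_1\le\dots\le t_n\le T\}$. An \emph{iterated integral over $\Delta$} eliminates the variables in a prescribed order. Suppose that $Z$ is the current integrand, that $t_i$ is to be eliminated, and that $t_l$ and $t_k$, with $l<i<k$, are its neighbours among the remaining variables. We replace $Z$ by
\[
\int_{t_l}^{t_k}Z\,d\Xc{c_i}_{t_i}:=K_{c_i}^{(k,i)}Z-K_{c_i}^{(l,i)}Z,
\]
where the superscripts indicate the pair of variables in which $K_{c_i}$ acts. If there is no lower neighbour, the second term is omitted. If there is no upper neighbour, the first term is replaced by the integral over $[0,T]$.

To define Riemann sums, let $D=\{\tau_0<\dots<\tau_M\}$ be a partition of $[0,T]$. For $\mathbf m=(m_1\le\dots\le m_n)$ in $\{0,\dots,M-1\}^n$, define $X_{\mathbf m}\in F^{\otimes n}$ by
\[
\langle w_1\otimes\dots\otimes w_n,X_{\mathbf m}\rangle=\prod\Big\langle\Big(\cdots\big((w_ic_i)\sh w_{i+1}\big)c_{i+1}\cdots\sh w_k\Big)c_k,\ X_{\tau_m,\tau_{m+1}}\Big\rangle .
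\]
The product is over the maximal runs $m_i=\dots=m_k=m$. If $X$ has bounded variation, the shuffle identity shows that this is the integral of $\prod_i\langle w_i,X_{\tau_{m_i},t_i}\rangle\,dX^{c_i}_{t_i}$ over $\Delta\cap\prod_i[\tau_{m_i},\tau_{m_i+1}]$. Put
\[
S^\Delta_DY=\sum_{\mathbf m}Y_{\tau_{m_1},\dots,\tau_{m_n}}(X_{\mathbf m}).
\]

\begin{theorem}[Rough Fubini theorem on simplices]\label{simplex}
Let $X$ be geometric, and let $Y$ be a continuous $n$-parameter path satisfying Condition \ref{cond}. Then all $n!$ iterated integrals over $\Delta$ exist, and every intermediate integrand satisfies Condition \ref{cond}. They are all equal to $\lim_{|D|\to0}S^\Delta_DY$, and this value has norm at most $C\|Y\|_\rr$.
\end{theorem}

\begin{proof}
Decreasing the exponents, assume that they all equal some $r\le\pf+1$, and fix $r'\in(p,r)$. Let $\Ical$ be any of the iterated integrals. Apply Proposition \ref{trace} and Lemma \ref{dual} at each stage, with a decreasing sequence of exponents in $(p,r']$. This gives existence, the claim about intermediate integrands, and
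\begin{equation}\label{Ibound}
|\Ical(Y)|\le C\|Y\|_{(r',\dots,r')} .
\end{equation}

\emph{Approximation.} Divide $[0,T]$ into the cells $[\tau_m,\tau_{m+1})$, the last one being closed. Let $\bar t$ be the left endpoint of the cell containing $t$, and put $(P_DA)_t=A_{\bar t}\circ L_{\bar t,t}$. Then
\[
R_{s,t}(a)P_DA=R_{\bar s,\bar t}(L_{\bar t,t}a)A .
\]
This vanishes if $\bar s=\bar t$, and otherwise $[\bar t,t]\subset[s,t]$. So by \eqref{holder}, for every test functional $\lambda$, the composition $\lambda P_D$ is a test functional of size at most $C|\lambda|_r$.

Hence $Y^D=P_D^{\otimes n}Y$ satisfies $\|Y^D\|_\rr\le C\|Y\|_\rr$. By continuity, $Y^D\to Y$ uniformly as $|D|\to0$. Lemma \ref{counting}(ii) and \eqref{Ibound} now give $\Ical(Y^D)\to\Ical(Y)$. It remains to prove that $\Ical(Y^D)=S_D^\Delta Y$.

\emph{Algebra.} Let $\Pcal_D$ be the space of paths which on the $m$-th cell have the form $B_t=[g_m]_{\tau_m,t}$, for a linear combination $g_m$ of words of any length. For such a path, and $t$ in the $m$-th cell,
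\begin{equation}\label{poly}
\int_0^tB\,d\Xc c=b_m+\langle g_mc,X_{\tau_m,t}\rangle,\qquad b_m=\sum_{m'<m}\langle g_{m'}c,X_{\tau_{m'},\tau_{m'+1}}\rangle .
\end{equation}
Indeed, by Chen's identity, the increment of the right side over an interval $[u,v]$ within one cell is $B_u(\Xc c_{u,v})+O(\omega(u,v)^{(N+2)/p})$, and $N+2>p$. The finitely many intervals which meet two cells contribute $o(1)$.

If $A\in\Pcal_D$ has coefficients $h_m$, then \eqref{poly} and \eqref{leibniz} show that $K_c(A\otimes B)\in\Pcal_D$, with coefficients
\[
b_mh_m+h_m\sh(g_mc).
\]
Now $Y^D$ is a finite sum of tensor products of elements of $\Pcal_D$, multiplied by vectors of $E$. Keep its coefficients fixed and let $X$ vary. The formulas above show that $\Ical(Y^D)$ is a fixed polynomial in finitely many coordinates of the $X_{\tau_m,\tau_{m+1}}$. The same is true of $S^\Delta_DY$.

If $X$ is the lift of a continuous path of bounded variation, then \eqref{poly} is the Stieltjes integral of the degree zero part of $B$. In that case $\Ical(Y^D)$ is an ordinary iterated integral, and the classical Fubini theorem shows that it equals $S^\Delta_DY$. Such lifts approximate any geometric $X$, so the two polynomials also agree at $X$.
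\end{proof}

For $n=2$ and integrands obeying the product bound \eqref{product}, the Fubini theorem on the simplex is due to \cite{CCIT26}, following \cite{GH19} for smoothly approximable integrands and $2\le p<3$.

\begin{thebibliography}{CCIT26}

\bibitem[Ble01]{Ble01} R. Blei. \emph{Analysis in Integer and Fractional Dimensions}. Cambridge University Press, 2001.

\bibitem[CCIT26]{CCIT26} T. Cass, D. Crisan, A. Iannucci and W. F. Turner. Signature kernel and Schwinger--Dyson kernel equations as two-parameter rough differential equations. arXiv:2605.08844, 2026.

\bibitem[CG14]{CG14} K. Chouk and M. Gubinelli. Rough sheets. arXiv:1406.7748, 2014.

\bibitem[CK01]{CK01} M. Christ and A. Kiselev. Maximal functions associated to filtrations. \emph{J. Funct. Anal.} 179 (2001), 409--425.

\bibitem[CP23]{CP23} T. Cass and J. Pei. A Fubini type theorem for rough integration. \emph{Rev. Mat. Iberoam.} 39 (2023). arXiv:2106.06474.

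\bibitem[FR14]{FR14} P. Friz and S. Riedel. Convergence rates for the full Gaussian rough paths. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014). arXiv:1108.1099.

\bibitem[Fr\'e15]{Fre15} M. Fr\'echet. Sur les fonctionnelles bilin\'eaires. \emph{Trans. Amer. Math. Soc.} 16 (1915), 215--234.

\bibitem[FZ18]{FZ18} P. Friz and H. Zhang. Differential equations driven by rough paths with jumps. \emph{J. Differential Equations} 264 (2018). arXiv:1709.05241.

\bibitem[GH19]{GH19} A. Gerasimovi\v{c}s and M. Hairer. H\"ormander's theorem for semilinear SPDEs. \emph{Electron. J. Probab.} 24 (2019), 1--56.

\bibitem[Gub04]{Gub04} M. Gubinelli. Controlling rough paths. \emph{J. Funct. Anal.} 216 (2004), 86--140.

\bibitem[Gub10]{Gub10} M. Gubinelli. Ramification of rough paths. \emph{J. Differential Equations} 248 (2010), 693--721.

\bibitem[LY14]{LY14} T. Lyons and D. Yang. Integration of time-varying cocyclic one-forms against rough paths. arXiv:1408.2785, 2014.

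\bibitem[Lyo98]{Lyo98} T. Lyons. Differential equations driven by rough signals. \emph{Rev. Mat. Iberoam.} 14 (1998), 215--310.

\bibitem[MT49]{MT49} M. Morse and W. Transue. Functionals of bounded Fr\'echet variation. \emph{Canad. J. Math.} 1 (1949), 153--165.

\bibitem[OS14]{OS14} A. Ohashi and A. B. Simas. A maximal inequality of the 2D Young integral based on bivariations. arXiv:1408.1428, 2014.

\bibitem[Rud91]{Rud91} W. Rudin. \emph{Functional Analysis}. 2nd edition, McGraw-Hill, 1991.

\bibitem[Tow02a]{Tow02a} N. Towghi. Multidimensional extension of L. C. Young's inequality. \emph{J. Inequal. Pure Appl. Math.} 3 (2002), Article 22.

\bibitem[Tow02b]{Tow02b} N. Towghi. Littlewood's inequality for $p$-bimeasures. \emph{J. Inequal. Pure Appl. Math.} 3 (2002), Article 19.

\bibitem[You36]{You36} L. C. Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67 (1936), 251--282.

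\bibitem[You38]{You38} L. C. Young. General inequalities for Stieltjes integrals and the convergence of Fourier series. \emph{Math. Ann.} 115 (1938), 581--612.

\end{thebibliography}

\appendix

\section{Young's estimate for controlled paths}

We record the one-parameter estimate used above. The argument is Young's \cite{You36}. It does not require the integrand to be continuous (compare \cite{FZ18}).

\begin{lemma}\label{young}
Let $W$ satisfy \eqref{chen}, and let $\sigma_j,q_j\ge1$ satisfy $\theta:=\min_j(1/\sigma_j+1/q_j)>1$. For every $A:[0,T]\to\Hom(F,E)$ and every partition $D$ of $I=[s,t]$,
\[
|S_DA-A_s(W_I)|\le(2N+2)^2\zeta(\theta)\sum_{j=0}^N\|R^jA\|_{q_j;I}\,\|W^j\|_{\sigma_j;I}.
\]
\end{lemma}

\begin{proof}
Levels $j$ for which one of the two norms vanishes contribute nothing below, so we may assume that all the norms are finite and nonzero. Let $D$ have interior points $\tau_1<\dots<\tau_M$, with $\tau_0=s$ and $\tau_{M+1}=t$. By \eqref{chen}, deleting $\tau_m$ changes $S_DA$ by $R_{\tau_{m-1},\tau_m}(W_{\tau_m,\tau_{m+1}})A$, up to sign. The numbers
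\[
\sum_{j=0}^N\left(\frac{|R^j_{\tau_{m-1},\tau_m}A|^{q_j}}{\|R^jA\|_{q_j;I}^{q_j}}+\frac{|W^j_{\tau_m,\tau_{m+1}}|^{\sigma_j}}{\|W^j\|_{\sigma_j;I}^{\sigma_j}}\right),\qquad1\le m\le M,
\]
have sum at most $2N+2$. So one of them is at most $(2N+2)/M$. Deleting the corresponding point changes $S_DA$ by at most
\[
(2N+2)^2M^{-\theta}\sum_j\|R^jA\|_{q_j;I}\|W^j\|_{\sigma_j;I}.
\]
Repeat until no interior point is left, and sum the changes.
\end{proof}

\end{document}
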